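\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathabx}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\MCG}{MCG}
\DeclareMathOperator{\SWF}{SWF}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
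\newcommand{\cG}{\mathcal G}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{odd}}
\newcommand{\red}{\mathrm{red}}

\title{On boundary Dehn twists, coherent circle actions and Milnor fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the circle action on a negatively-oriented Seifert-fibered rational homology $3$-sphere never extends homotopy coherently over a symplectic filling with $b^+>0$, whatever the contact structure. Monopole Floer homology bounds the stage at which the extension fails, and the first obstruction is the boundary Dehn twist. We also obtain: (1) infinite order of this twist on all such fillings, for a class of boundaries larger than the Floer simple ones; (2) infinite order of the smooth monodromy of every isolated hypersurface singularity in $\C^3$ of geometric genus one, weighted-homogeneous or not; (3) a counterexample to an extension statement that has been used to deduce infinite order from the absence of coherent actions.
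\end{abstract}

\maketitle

\section{Introduction}

This article studies diffeomorphisms of $4$-manifolds with Seifert-fibered boundary by letting the Seifert circle act on Manolescu's Floer homotopy type. We ask how far the circle action extends into a symplectic filling. The answer has consequences for \emph{boundary Dehn twists} (\S\ref{intro:twists}), and the same families invariant applies to the \emph{monodromy of surface singularities} (\S\ref{intro:sing}).

Let $Y=S(N)$ be a Seifert-fibered rational homology $3$-sphere, acted on by the circle $\T$. It is \emph{negatively-oriented} if $\deg N<0$. For a compact connected $4$-manifold $M$ bounded by $Y$, write $\MCG(M)=\pi_0\Diff(M,\partial)$. Rotating once through $\T$ across a collar of $\partial M$ defines the \emph{boundary Dehn twist} $\tau_M\in\MCG(M)$.

The first non-triviality results for these twists are in \cite{KMT}. Konno, Lin, Mukherjee and Mu\~noz-Ech\'aniz \cite{KLMM1} then proved that $\tau_M$ has infinite order on every symplectic filling of $(Y,\xi)$ with $b^+>0$, under three hypotheses. The spin-c structure $\fs_\xi$ must be the canonical one $\fs_c$, it must be self-conjugate, and $HM^{\red}(Y,\fs_c)$ must be $\Z$. (When the last two hold, $Y$ is called \emph{Floer simple}.) In \cite[Theorem 1.6]{KLMM2} the same conclusion is stated for all $Y$ when $\xi$ is $\T$-invariant; we return to that result in \S\ref{intro:gap}. For rational homology spheres, the expected statement is the following.

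\begin{conjecture}[{\cite[Conjecture 1.7]{KLMM2}}]\label{conj}
If $Y$ is negatively-oriented and $M$ is a symplectic filling of any contact structure on $Y$ with $b^+(M)>0$, then $\tau_M$ has infinite order.
\end{conjecture}

The twist is the first in a sequence of obstructions. Let $\cG$ be the group of diffeomorphisms of $M$ that agree with an element of $\T$ near the boundary. A \emph{twisted family} is an $M$-bundle $E\to B$ with structure group $\cG$ over a connected finite complex. Its boundary is $P\times_\T Y$ for a circle bundle $P\to B$, and its \emph{Euler class} is $u(E)=c_1(P)$. Then $\tau_M^k=1$ if and only if there is a twisted family over $\CP^1$ with Euler class $k$. A $\cG$-bundle over $\CP^\infty$ with $P$ universal is a \emph{homotopy coherent extension} of the circle action, and similarly for $\Z/p\subset\T$.

\begin{definition}\label{def:ell}
Let $\ft$ be a spin-c structure on a negatively-oriented $Y$. Let $d$ be the lowest degree of the tower in $\widecheck{HM}_*(Y,\ft;\Q)$, and let $n_1\le\dots\le n_r$ be the degrees of a homogeneous basis of $HM^{\red}(Y,\ft;\Q)$. If $r>0$, set
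\[
\ell(Y,\ft)=\min\Big\{\,r+\frac{d-1-n_1}{2},\ \ 1+\frac12\sum_{i=1}^r(d+2i-3-n_i)\Big\}.
\]
We call $(Y,\ft)$ \emph{Floer cyclic} if $n_i=d+2i-3$ for all $i$.
\end{definition}

We will see that $\ell$ is a positive integer. It equals $1$ in the Floer cyclic case with $r>0$, and it equals $n$ for $\Sigma(2,3,6n+1)$. Our main result has no hypothesis on Floer homology or on the contact structure.

\begin{thm}\label{thm:A}
Let $Y$ be a negatively-oriented Seifert-fibered rational homology $3$-sphere, $\xi$ any contact structure on $Y$, and $M$ a weak symplectic filling of $(Y,\xi)$ with $b^+(M)>0$. Then $HM^{\red}(Y,\fs_\xi;\Q)\neq0$. Put $\ell=\ell(Y,\fs_\xi)$. There is an integer $m>0$ such that
\[
m\cdot u(E)^{\ell}=0\in H^{2\ell}(B;\Z)
\]
for every twisted family $E\to B$ whose monodromy acts trivially on $H^*(M;\R)$ and fixes the canonical spin-c structure of $M$. In particular:
\begin{enumerate}
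\item every twisted family over $\CP^\ell$ has Euler class zero;
\item for every prime $p\nmid m$, the action of $\Z/p$ on $Y$ has no homotopy coherent extension to $M$ with monodromy isotopic to the identity.
\end{enumerate}
\end{thm}

For $\T$-invariant $\xi$ and large $p$, item (2) is what the gauge theory of \cite{KLMM2} establishes, using an equivariant contact invariant. Theorem \ref{thm:A} removes the invariance assumption and bounds the dimension in which the extension fails.

\subsection{Dehn twists of infinite order}\label{intro:twists}

The obstruction to extending a twisted family from $\CP^i$ to $\CP^{i+1}$ lies in $\pi_{2i}\Diff(M,\partial)$.

\begin{thm}\label{thm:B}
Let $Y$, $\xi$, $M$ and $\ell$ be as in Theorem \ref{thm:A}.
\begin{enumerate}
\item If $(Y,\fs_\xi)$ is Floer cyclic, then $\tau_M$ has infinite order in $\MCG(M)$.
\item In general, either $\tau_M$ has infinite order, or for some $0<i<\ell$ there is a twisted family over $\CP^i$ whose obstruction class has infinite order in $\pi_{2i}\Diff(M,\partial)$.
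\end{enumerate}
\end{thm}

A Floer simple $Y$ has $r=1$ and $n_1=d-1$ in $\fs_c$ \cite[\S7]{KLMM1}, so item (1) contains the main theorem of \cite{KLMM1}. It does not ask that $\fs_\xi$ be canonical or self-conjugate, that $r=1$, or that $\xi$ be invariant. Here is a family on which it settles Conjecture \ref{conj} completely.

\begin{corollary}\label{cor:trefoil}
Let $Y$ be surgery on the right-handed trefoil with any rational slope $\le-1$. Then $\tau_M$ has infinite order for every weak symplectic filling $M$ with $b^+(M)>0$ of every contact structure on $Y$.
\end{corollary}

Such fillings occur in many spin-c structures (Example \ref{ex:trefoil}).

\subsection{Monodromy of surface singularities}\label{intro:sing}

Let $f:(\C^3,0)\to(\C,0)$ have an isolated critical point, with Milnor fiber $M$, monodromy $\psi\in\MCG(M)$ and geometric genus $p_g$. Conjecture 1.4 of \cite{KLMM2} predicts that $\psi$ has infinite order whenever $p_g>0$. The results of \cite{KLMM1,KLMM2} concern weighted-homogeneous $f$ and their $\mu$-constant deformations, and they rest on the fact that a power of $\psi$ is a Seifert-fibered Dehn twist. For $p_g=1$ we prove the conjecture in full.

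\begin{thm}\label{thm:C}
The monodromy of every isolated hypersurface singularity in $\C^3$ with $p_g=1$ has infinite order in $\MCG(M)$.
\end{thm}

This applies, for instance, to Arnold's bimodal series $x^2+(y^2+z^3)^2+yz^{4+q}$, $q\ge1$. The plane curve here is irreducible with two Puiseux pairs, so it is not semi-quasi-homogeneous. The action of $\psi$ on homology has finite order \cite{Le} and the link is a rational homology sphere. Hence $\psi$ has finite order as a topological mapping class \cite{OP}, and one of its powers is an exotic diffeomorphism of infinite order.

\subsection{Isotopies versus coherent actions}\label{intro:gap}

In \cite[\S3]{KPT} it is asserted that if a boundary Dehn twist is trivial, then the action of $\Z/p$ on the boundary extends homotopy coherently, with trivial monodromy. (We refer to the arXiv version.) This is the step by which \cite{KLMM2} passes from coherent actions to mapping classes. Combined with Theorem \ref{thm:A}, it would prove Conjecture \ref{conj}. We do not use it, because it is false in that generality.

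\begin{prp}\label{prop:D}
There is a compact connected $4$-manifold $X$, bounded by an aspherical Seifert-fibered rational homology $3$-sphere, such that $\tau_X=1$ and yet, for every prime $p\ge5$, the action of $\Z/p$ on $\partial X$ has no homotopy coherent extension to $X$ with trivial monodromy.
\end{prp}

The manifold $X$ is a connected sum with $T^4$, and the example does not contradict the main theorems of \cite{KPT} or \cite{KLMM2}. It shows that their passage to infinite order needs a further argument. We have not found one. Thus \emph{we do not prove Conjecture \ref{conj} in general}: outside the Floer cyclic case we obtain only the alternative in Theorem \ref{thm:B}(2). We also do not treat Seifert manifolds with $b_1>0$.

\subsection{Outline and Comments}

\S\ref{sec:twisted} contains the obstruction theory and the proof of Proposition \ref{prop:D}.

\S\ref{sec:floer} studies the $\T$-equivariant Floer cohomology of $Y$. We show that \emph{every} reduced class has an equivariant lift annihilated by $u^\ell$, where $u$ generates $H^2(B\T)$. Localizing to quotients of $Y$ that are $L$-spaces is an idea of Baraglia--Hekmati \cite{BH}, also used in \cite{KPT,KLMM2}. Playing a torsion class against a families invariant is the strategy of \cite{KLMM2}. What is new is a parity argument that replaces the equivariant contact invariant, and the degree count that gives $\ell$.

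\S\ref{sec:families} sets up the relative Bauer--Furuta map of a twisted family. \S\ref{sec:AB} proves Theorems \ref{thm:A} and \ref{thm:B}. \S\ref{sec:C} proves Theorem \ref{thm:C}, by applying an integral form of the families Fr\o yshov inequality of Konno--Taniguchi \cite{KT} over a Moore space.

\section{Dehn twists and twisted families}\label{sec:twisted}

\subsection{Obstruction classes}

Restriction to the boundary gives a fibration
\[
B\Diff(M,\partial)\to B\cG\to B\T=\CP^\infty .
\]
Its connecting map $\pi_2(\CP^\infty)\to\MCG(M)$ sends a generator to $\tau_M^{\pm1}$. Let $j_k:\CP^\infty\to\CP^\infty$ raise each homogeneous coordinate to the $k$th power. A twisted family over $\CP^i$ with Euler class $k>0$ is a lift of $j_k|_{\CP^i}$. Such a lift defines a homomorphism
\[
\Z=\pi_{2i+2}(\CP^{i+1},\CP^i)\longrightarrow\pi_{2i+2}(B\T,B\cG)\cong\pi_{2i}\Diff(M,\partial).
\]
The image of the generator is the \emph{obstruction class} of the family. It vanishes exactly when the lift extends over $\CP^{i+1}$.

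\begin{lemma}\label{lem:obstruction}
Let $\ell\ge1$, and suppose that every twisted family over $\CP^\ell$ has Euler class zero. Then either $\tau_M$ has infinite order, or for some $0<i<\ell$ a twisted family over $\CP^i$ has an obstruction class of infinite order.
\end{lemma}

\begin{proof}
Suppose neither holds. Since $\tau_M$ has finite order, there is a family over $\CP^1$ with positive Euler class. Assume we have one over $\CP^i$ with $i<\ell$, and let $n$ be the order of its obstruction class. The map $j_n$ has degree $n^{i+1}$ on the top cell of $\CP^{i+1}$, so pulling back by $j_n$ multiplies the obstruction class by $n^{i+1}$. The pullback therefore extends over $\CP^{i+1}$, and its Euler class is still positive. By induction we reach $\CP^\ell$, a contradiction.
\end{proof}

\subsection{A trivial twist with no coherent extension}

\begin{proof}[Proof of Proposition \ref{prop:D}]
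Start with the Hopf action on $D^4$, whose orbit space is a $3$-ball. Choose two disjoint trivial proper arcs in the orbit space, missing the fixed point. The preimage of a neighbourhood of each arc is $[0,1]\times D^2\times S^1$. Replace each of these, equivariantly, by $[0,1]\times V$, where $V$ is a solid torus whose core is an exceptional orbit of order $3$. We obtain a $\T$-manifold $Q$ with a single fixed point, of weights $(1,1)$. Its boundary is Seifert-fibered over $S^2(3,3,3,3)$. In particular $\partial Q$ is aspherical, and the Seifert loop has infinite order in $\pi_1\Diff(\partial Q)$.

Before the regluing, $H_1$ is generated by lifts of the two meridians, since the orbits contract to the fixed point. The regluing kills three times each generator. So $H_1(Q;\F_p)=0$ for $p\ne3$, and $H_3(Q;\F_p)=0$ because $\partial Q$ is connected. Also $\chi(Q)=\chi(Q^\T)=1$. Thus $Q$ is an $\F_p$-homology ball, and $\partial Q$ is a rational homology sphere.

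Let $X=Q\#T^4$, with the sum taken at the fixed point. The circle action on the punctured $Q$ isotopes $\tau_X$ to the twist along the neck $S^3$ defined by the loop $z\mapsto\operatorname{diag}(z,z)$. This loop is contractible in $SO(4)$, so $\tau_X=1$.

Suppose that a coherent extension exists for some $p\ge5$. Restrict it to the $5$-dimensional lens space $B\subset B\Z/p$, and glue on the Borel bundle of $-Q$. This gives a bundle $E\to B$ whose closed fiber has the $\F_p$-cohomology ring of $T^4$, with trivial monodromy on that ring. The fixed point of $-Q$ gives a section $s$. The Euler class of its normal bundle is $\pm u^2$, where $u$ generates $H^2(B;\F_p)$, so it is nonzero.

Because there is a section, a basis of $H^1$ of the fiber extends to classes $x_1,\dots,x_4\in H^1(E;\F_p)$ with $s^*x_i=0$. Normalize them so that $\eta=x_1x_2x_3x_4$ evaluates to $1$ on the fiber. By Leray--Hirsch, the square-free monomials in the $x_i$ are a basis of $H^*(E;\F_p)$ over $H^*(B;\F_p)$. Every monomial other than $1$ is killed both by $s^*$ and by multiplication by $\eta$. Hence
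\[
\langle \eta z,[E]\rangle=\pm\langle s^*z,[B]\rangle\qquad\text{for all }z\in H^*(E;\F_p),
\]
with a fixed sign. So $\pm\eta$ is Poincar\'e dual to $s(B)$, and the normal Euler class is $\pm s^*\eta=0$. This is a contradiction.
\end{proof}

The construction in \cite[\S3]{KPT} uses an isotopy $H_t$ from the twist to the identity that commutes with a $p$th root of the twist. That suffices over the $3$-skeleton of $B\Z/p$. Over the $4$-simplices one meets the two-parameter family $H_sH_t$, which leads to an obstruction with coefficients in $\pi_2\Diff(X,\partial)$. The same proof as above, with $Q=D^4$, shows that a coherent extension fails to exist already for the Hopf action on the boundary of a punctured $T^4$.

\section{The circle action on the Floer homotopy type}\label{sec:floer}

\subsection{Floer cohomology}

Let $(Y,\ft)$ be a spin-c rational homology $3$-sphere with a metric $g$. Manolescu \cite{Man03} approximates the Seiberg--Witten flow by a flow on a finite-dimensional subspace $V_\lambda^\mu=V_\lambda^\mu(\R)\oplus V_\lambda^\mu(\C)$ of the Coulomb slice. Its Conley index $I$ is a pointed $U(1)$-space, and $I^{U(1)}$ is homotopy equivalent to the sphere of $V_\lambda^0(\R)$. The spectrum $\SWF(Y,\ft)$ is the desuspension of $I$ by $V^0_\lambda(\R)\oplus\C^\nu$, where $\nu=\dim_\C V_\lambda^0(\C)+n(Y,\ft,g)$ and $n(Y,\ft,g)$ is the usual correction term. Write
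\[
H^*=\widetilde H^*_{U(1)}(\SWF(Y,\ft)),
\]
a module over $\Z[U]$. The corresponding homology is isomorphic, as a graded $\Z[U]$-module, to $\widecheck{HM}_*(Y,\ft)$ \cite{LM1}, and hence to $HF^+(Y,\ft)$ \cite{KLT,CGH}; for absolute gradings see \cite{CG,HR,Ra}. We call a degree \emph{even} if it is congruent to $d$ modulo $2$, and \emph{odd} otherwise.

Suppose that $Y$ bounds a negative-definite plumbing of spheres whose graph is almost rational. This includes star-shaped graphs and elliptic graphs. By \cite{OS1,Nem}, $HF^+(-Y,\ft;\Z)$ is free abelian and concentrated in the parity of its tower. Reversing the orientation changes the parity of the reduced part, so
\begin{equation}\label{eq:parity}
H^{\ev}=\Z[U]\,\theta,\quad \deg\theta=d,\qquad H^{\od}\text{ is free abelian of finite rank.}
\end{equation}
Thus $H^{\od}$ is exactly the $U$-torsion submodule. It is dual to $HM^{\red}$ and has a basis in degrees $n_1,\dots,n_r$.

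\subsection{Fixed sets}

For the rest of this section $Y$ is Seifert-fibered and negatively-oriented, and coefficients are rational. Choose a $\T$-invariant metric. The canonical spin-c structure and all line bundles on $Y$ are pulled back from the base orbifold (see \cite[\S\S2--3]{KLMM1}). So we may lift the $\T$-action to the spinor bundle of $\ft$. Averaging gives an invariant flat reference connection.

The approximate flow is then equivariant under $T=U(1)\times\T$. We take $I$ to be its $T$-equivariant Conley index, which has the homotopy type of a finite $T$-complex \cite{Fl,Ge}. Enlarging the cut-offs $\lambda,\mu$ changes $I$ by an equivariant suspension. With the same degree shift as for $H^*$, put
\[
\mathcal N^*=\widetilde H^*_T(I).
\]
This is a module over $H^*(BT)=\Q[U,u]$, independent of the cut-offs. We use the same degree shift for fixed sets. A degree is then even exactly when, before shifting, it has the parity of $\dim V_\lambda^0(\R)$.

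\begin{lemma}\label{lem:fixed}
If $S\subset T$ is a subtorus that surjects onto $\T$, then $\widetilde H^*_T(I^S)$ is concentrated in even degrees.
\end{lemma}

\begin{proof}
By the Serre spectral sequence over $B\T$, it is enough to prove this for $\widetilde H^*_{U(1)}(I^S)$. The space $I^S$ is the Conley index of the flow on $(V_\lambda^\mu)^S$. Its $U(1)$-fixed set is the sphere of $V_\lambda^0(\R)^\T$, a subspace of even codimension in $V_\lambda^0(\R)$. If $S$ fixes no nonzero spinor in $V_\lambda^\mu$, this sphere is all of $I^S$ and we are done.

Otherwise $S=\{(z^w,z)\}$ for an integer $w$. Let $p$ be a prime larger than the multiplicities of the singular fibers and the absolute values of the weights of $S$ on $V_\lambda^\mu$. Let $G\subset S$ be the subgroup of order $p$. Then $I^S=I^G$. The group $G$ acts freely on $Y$, and its action on spinors defines a spin-c structure $\ft'$ on $Y'=Y/G=S(N^p)$. The $G$-fixed part of the Coulomb slice, with its flow, is that of $(Y',\ft')$. Enlarging the cut-offs only suspends $I^G$, so $I^G$ represents $\SWF(Y',\ft')$ up to real and complex suspensions, as in \cite{LM2}.

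The star-shaped plumbing bounded by $Y'$ has central weight at most $p\deg N$, and its number of legs does not depend on $p$. For large $p$ it has no bad vertex, so $Y'$ is an $L$-space \cite{OS1}. Therefore $\widetilde H^*_{U(1)}(I^G)$ is free of rank one over $\Q[U]$. It injects into the cohomology of the fixed sphere, which is even.
\end{proof}

\subsection{Reduced classes are annihilated by $u^\ell$}

\begin{proposition}\label{prop:torsion}
Suppose $r>0$. The restriction $\mathcal N^{\od}\to H^{\od}$ is surjective, $\ell=\ell(Y,\ft)$ is a positive integer, and $u^\ell\,\mathcal N^{\od}=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: odd classes lift.} Consider the Serre spectral sequence $E_2=H^*\otimes\Q[u]\Rightarrow\mathcal N^*$. Its differentials are $U$-linear and reverse parity. We claim that they all vanish on odd classes. If this holds before the page $E_k$, then $E_k^{\ev}$ is a submodule of $\Q[U,u]\theta$, so it has no $U$-torsion. On the other hand $E_k^{\od}$ is a quotient of $H^{\od}\otimes\Q[u]$, so it is $U$-torsion. Hence $d_k$ vanishes on $E_k^{\od}$. This proves the claim and the surjectivity.

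The Gysin sequence
\[
\cdots\to\mathcal N^{k-2}\xrightarrow{\,u\,}\mathcal N^k\to H^k\to\mathcal N^{k-1}\xrightarrow{\,u\,}\mathcal N^{k+1}\to\cdots
\]
now gives an isomorphism $\mathcal N^{\od}/u\mathcal N^{\od}\cong H^{\od}$ and a $\Q[U]$-linear surjection of degree $-1$,
\begin{equation}\label{eq:socle}
\Q[U]\theta\longrightarrow\ker\big(u:\mathcal N^{\od}\to\mathcal N^{\od}\big).
\end{equation}
Since $\mathcal N^{\od}$ is bounded below, it is generated over $\Q[u]$ by $r$ elements, of degrees $n_1,\dots,n_r$.

\emph{Step 2: $\mathcal N^{\od}$ is finite-dimensional.} If not, the graded module $\mathcal N^{\od}\otimes\C$ is not $u$-torsion. Its support in $\operatorname{Spec}\C[U,u]=\operatorname{Lie}(T)\otimes\C$ then contains a point $v=(\kappa,1)$. Let $S$ be the smallest subtorus whose complexified Lie algebra contains $v$. It surjects onto $\T$. By the localization theorem \cite{AP}, restriction $\widetilde H^*_T(I;\C)\to\widetilde H^*_T(I^S;\C)$ becomes an isomorphism after localizing at $v$. This isomorphism respects parity, and its target has no odd part by Lemma \ref{lem:fixed}. So $v$ is not in the support, a contradiction.

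\emph{Step 3: counting degrees.} We can now write $\mathcal N^{\od}=\bigoplus_{i=1}^r\Q[u]/(u^{j_i})$, with the $i$th summand generated in degree $n_i$ and $j_i\ge1$. The kernel of $u$ has a basis in the degrees $n_i+2j_i-2$. By \eqref{eq:socle} it is also a graded quotient of $\Q[U]\theta$ of dimension $r$, shifted down by one. So these degrees are, in some order,
\[
d-1,\ d+1,\ \dots,\ d+2r-3 .
\]
Comparing with the largest gives $j_i\le r+(d-1-n_1)/2$. Summing gives
\[
\sum_i(j_i-1)=\frac12\sum_i(d+2i-3-n_i).
\]
Both expressions in Definition \ref{def:ell} are therefore integers, and both are at least $\max_i j_i$.
\end{proof}

\section{Invariants of twisted families}\label{sec:families}

\subsection{The relative Bauer--Furuta map}

Let $E\to B$ be a twisted family with circle bundle $P$. Let $\fs$ be a spin-c structure on $M$ whose isomorphism class is fixed by the monodromy, and put $\ft=\fs|_Y$. When $P$ is trivial we allow $Y$ to be any rational homology sphere. For a $\T$-space $A$, write $A_P=P\times_\T A$. Let $H^+\to B$ be the bundle of maximal positive subspaces of the second cohomology of the fibers.

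\begin{proposition}\label{prop:BF}
There are a bundle $J\to B$ with fiber the Picard torus of $M$, complex vector bundles $V_0,V_1$ and a trivial real bundle $W$ over $J$, and a fiberwise pointed $U(1)$-equivariant map over $J$,
\[
F:S^{V_0\oplus W_0}\longrightarrow S^{V_1\oplus W\oplus H^+}\wedge I_P,\qquad W_0=W\oplus V_\lambda^0(\R)_P,
\]
with the following properties.
\begin{enumerate}
\item $\rk V_0-\rk V_1=\frac18\big(c_1(\fs)^2-\sigma(M)\big)+\nu$.
\item On $U(1)$-fixed sets, $F$ is fiberwise homotopic to the inclusion $S^{W_0}\to S^{W_0\oplus H^+}$.
\item Over a point of $B$, $F$ represents the relative Bauer--Furuta invariant of $(M,\fs)$.
\end{enumerate}
\end{proposition}

\begin{proof}
This is the construction of \cite{Man03,Kh}, carried out over a compact base. It is written out in \cite[\S2.3]{KT} for trivial $P$ and $b_1(M)=0$. Boundaries twisted by a finite subgroup of $\T$ are treated in \cite{KPT}, and the case $b_1(M)>0$ in \cite{KLMM2}. These constructions take the family as given and do not use the statement discussed in \S\ref{intro:gap}. We explain the two points at which our setting enters.

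The first is the choice of spin-c structures. Give the fibers metrics that are products with the invariant metric near the boundary. The lift of the $\T$-action provides a family of spin-c structures with flat connections on a collar of $\partial E$. Choose a family of closed $2$-forms $\omega_b$, vanishing on the collar and representing the curvature class of $\det\fs$. Let $J_b$ be the set of isomorphism classes of extensions of the collar data over $E_b$ to a spin-c structure in the class $\fs$, with a connection of curvature $\omega_b$. Since $Y$ is connected and $H^1(Y;\Z)=0$, this is a torsor for $H^1(M;\R)/H^1(M;\Z)$. Such extensions have no nontrivial automorphisms. So the pullback of $E$ to the torus bundle $J=\bigcup_bJ_b$ has a tautological family of spin-c structures with reference connections, even if $E$ has none. Over $J$ we use the Seiberg--Witten map on the double Coulomb slice, restricted to $1$-forms orthogonal to the harmonic ones.

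The second is that boundary values now lie in the bundle $(V_\lambda^\mu)_P$. The spectral projections and the approximate flow commute with $\T$. As $J$ and $P$ are compact, the approximations can be chosen uniformly. Take the boundary values of approximate solutions over all points of $J$, in all trivializations of the fiber of $P$. They form a $T$-invariant pre-index pair, which is contained in a $T$-invariant index pair. This yields the map to $I_P$.

Properties (1)--(3) are then as in the references. Property (1) is the index formula. Property (2) holds because the linear part of the map on $1$-forms is injective with cokernel $H^+$. We make $W$ trivial by adding a complementary bundle.
\end{proof}

\subsection{The secondary invariant}

Assume now that $b^+(M)>0$ and that the monodromy acts trivially on $H^*(M;\R)$. Then $H^+$ is trivial, and we choose a nowhere-zero section $h$. Translating by $th$, for $0\le t\le\infty$, contracts the inclusion in Proposition \ref{prop:BF}(2). Hence $F$ extends to the fiberwise mapping cone of $S^{W_0}\to S^{V_0\oplus W_0}$, giving
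\[
\overline F:S^{W_0\oplus\R}\wedge S(V_0)_+\longrightarrow S^{V_1\oplus W\oplus H^+}\wedge I_P .
\]
All the vector bundles here are oriented. By the Thom isomorphism, the $U(1)$-Borel cohomology of the source, relative to the base section, is a shift of $H^*(\mathbb P(V_0))$.

The classifying map of $P$ turns a class $z\in\widetilde H^*_T(I;\Z)$ into a Borel class on $I_P$, and it sends $u$ to $u(E)$. Multiply this class by the Thom class of $V_1\oplus W\oplus H^+$, pull back by $\overline F$, and integrate along the fibers of $\mathbb P(V_0)\to J\to B$. This defines a homogeneous map
\[
x_E:\widetilde H^*_T(I;\Z)\to H^*(B;\Z),\qquad x_E(uz)=u(E)\,x_E(z).
\]
The same recipe over a point gives $x_M:H^*\to\Z$. The restriction of $x_E(z)$ to a point of $B$ is $x_M(\bar z)$, where $\bar z$ is the image of $z$ in $H^*$.

\begin{lemma}\label{lem:taubes}
Let $M$ be a weak symplectic filling of $(Y,\xi)$ with $b^+(M)>0$, and let $\fs$ be its canonical spin-c structure. There is a homogeneous $U$-torsion class $y\in H^*$ with $x_M(y)=\pm1$ for every choice of $h$.
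\end{lemma}

\begin{proof}
As $Y$ is a rational homology sphere, the filling can be deformed to a strong one \cite{El}. By \cite[Theorem 1.13]{EMM}, $(Y,\xi)$ has a simply-connected symplectic cap containing a Gompf nucleus whose fiber is symplectic and has simply-connected complement. Fiber summing with an elliptic surface, we get a simply-connected cap $Z$ with $b^+(Z)>b_1(M)+1$. The closed manifold $X=M\cup Z$ is symplectic. Its canonical spin-c structure has virtual dimension zero and Seiberg--Witten invariant $\pm1$ \cite{Ta}.

By the gluing theorem \cite{Man07,KLS}, the Bauer--Furuta invariant of $X$ is obtained by smashing those of $M$ and $Z$ and applying the duality map $\SWF(Y)\wedge\SWF(-Y)\to S^0$. Since $b_1(Z)=0$, the last two ingredients combine into a stable $U(1)$-map $\gamma$ from $\SWF(Y,\ft)$ to a representation sphere. The invariant of $X$ is then $\gamma\circ F$. Let $y$ be the pullback of the Thom class by $\gamma$. On fixed sets, $\gamma$ is a stable map $S^0\to S^{b^+(Z)}$. So $y$ restricts to zero on $I^{U(1)}$, and it is $U$-torsion by localization.

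The Seiberg--Witten invariant of $X$ is recovered from $\gamma\circ F$ as follows \cite[\S3]{BF}. One contracts the map on fixed sets, extends over the mapping cone, and evaluates the pullback of the Thom class on $\mathbb P(V_0)$. The contraction is unique up to homotopy because $b^+(X)>b_1(X)+1$. We may therefore use the one induced by $h$, and the resulting number is $\pm x_M(y)$.
\end{proof}

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:AB}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $y$ from Lemma \ref{lem:taubes}, with $\ft=\fs_\xi$. It is nonzero over $\Q$, and it is odd by \eqref{eq:parity}. In particular $r>0$. By Proposition \ref{prop:torsion}, $y$ has a rational equivariant lift annihilated by $u^\ell$. Clearing denominators and torsion, we find an integer $m>0$ and a homogeneous class $z\in\widetilde H_T^*(I;\Z)$ with
\[
\bar z=my,\qquad u^\ell z=0 .
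\]
These choices are stable under suspension, so they do not depend on any family.

Let $E\to B$ be as in the theorem. The class $x_E(z)$ is homogeneous and restricts to $x_M(my)=\pm m$ at a point. So $x_E(z)=\pm m\in H^0(B;\Z)$, and
\[
\pm m\cdot u(E)^\ell=x_E(u^\ell z)=0 .
\]
Item (1) follows because $\CP^\ell$ is simply-connected with cohomology ring $\Z[u]/(u^{\ell+1})$. For item (2), restrict a coherent extension to the lens space $B=S^{2\ell+1}/(\Z/p)$. There $u(E)^\ell$ generates $H^{2\ell}(B;\Z)=\Z/p$, so $p$ divides $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Item (2) follows from Theorem \ref{thm:A}(1) and Lemma \ref{lem:obstruction}. In the Floer cyclic case $\ell=1$, so the second alternative cannot occur.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:trefoil}]
The manifold $Y$ is Seifert-fibered and negatively-oriented, and $-Y$ is $a/b$ surgery on the left-handed trefoil with $a\ge b>0$. We use the mapping cone formula \cite{OS2}. For this knot, $v_s$ is a quasi-isomorphism for $s\ge1$ and $h_s$ is one for $s\le-1$. The homology of $A_0^+$ is a tower together with one further generator, lying in the lowest degree of the tower.

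Each spin-c structure involves the complexes $A_s^+$ with $s=\lfloor(i+aj)/b\rfloor$, $j\in\Z$, for a fixed $i$. Since $a\ge b$, the value $s=0$ occurs at most once. Cancelling the quasi-isomorphisms shows that $HF^+(-Y,\ft)$ is either a tower or a shift of $H_*(A_0^+)$. Reversing orientation, either $r=0$, or $r=1$ and $n_1=d-1$. So every spin-c structure on $Y$ is Floer cyclic, and Theorem \ref{thm:B}(1) applies.
\end{proof}

\begin{example}\label{ex:trefoil}
The singularity $x^2+z(y^3+z^4)=0$ has a Stein Milnor fiber with $b^+=2$, and its link is $-2$ surgery on the right-handed trefoil. Attach a Weinstein handle along a meridian of the trefoil with framing $-k$, for large $k$. The new boundary $Y$ is $-2+1/k$ surgery, and $H_1(Y)=\Z/(2k-1)$ is generated by the meridian of the new handle. Changing the rotation number of the attaching circle by $2$ changes the spin-c structure on $Y$ by this generator. We thus get Stein fillings with $b^+>0$ in at least $k-k_0$ different spin-c structures, for a constant $k_0$. All of their boundary twists have infinite order, although at most one of these spin-c structures is $\fs_c$.
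\end{example}

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}

The next lemma is an integral version of \cite[Theorem 1.1]{KT}, which is stated for the top Stiefel--Whitney class and goes back to \cite{Ba} for closed manifolds. The proof is the same.

\begin{lemma}\label{lem:froyshov}
Let $M$ have $b_1(M)=0$ and rational homology sphere boundary $Y$. Let $\fs$ be a spin-c structure on $M$ whose restriction to $Y$ satisfies \eqref{eq:parity}. Let $E\to B$ be a $\Diff(M,\partial)$-bundle over a finite complex whose monodromy fixes $\fs$. If $H^+$ is oriented and $e(H^+)\ne0$ in $H^*(B;\Z)$, then $c_1(\fs)^2-\sigma(M)\le 4d$.
\end{lemma}

\begin{proof}
Here $J=B$ and $P$ is trivial. Restriction to $I^{U(1)}$ is an isomorphism on Borel cohomology in large degrees. By \eqref{eq:parity}, it therefore sends $\theta$ to $\pm U^a$ times the generator, where $a=d/2+\nu$.

Multiply $\theta$ by the Thom class of $V_1\oplus W\oplus H^+$ and pull back by $F$. The result is $\eta$ times the Thom class of $V_0\oplus W_0$, for some $\eta\in H^*(B;\Z)[U]$. Restricting to fixed sets and using Proposition \ref{prop:BF}(2) gives
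\[
e(H^+)\,U^a\,e_{U(1)}(V_1)=\pm\,\eta\; e_{U(1)}(V_0).
\]
Each equivariant Euler class $e_{U(1)}(V_i)$ is a monic polynomial in $U$ of degree $\rk V_i$. The left side is thus nonzero of degree $a+\rk V_1$, and the right side has degree at least $\rk V_0$. Now apply Proposition \ref{prop:BF}(1).
\end{proof}

\begin{proposition}\label{prop:eigenvalue}
Let $M$ be the Milnor fiber of a smoothing of a Gorenstein normal surface singularity with $p_g=1$ and rational homology sphere link $Y$. If $\phi\in\MCG(M)$ has finite order and fixes the canonical spin-c structure $\fs$, then $1$ is an eigenvalue of $\phi$ on $H^2(M;\R)$.
\end{proposition}

\begin{proof}
Let $K$ be the canonical class of the minimal good resolution, and $s$ the number of its exceptional curves. We have $c_1(\fs)=0$, and by \cite{Du,GS,St}
\[
b_1(M)=0,\qquad b^+(M)=2p_g=2,\qquad\sigma(M)=-8-(K^2+s).
\]
The singularity is minimally elliptic \cite{La}. So its graph is elliptic, which means that the function $\chi(x)=-\frac12(x^2+K\cdot x)$ on integral cycles has minimum $0$, and that the graph is not rational. The restriction of $\fs$ to $Y$ is the spin-c structure of the canonical contact structure, so it is also the restriction of the canonical spin-c structure of the resolution. By \cite{Nem}, \eqref{eq:parity} holds and
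\[
4d=\max_x\,(K+2x)^2+s=K^2+s-8\min\chi=K^2+s .
\]
Therefore $c_1(\fs)^2-\sigma(M)=4d+8>4d$.

Suppose that $\phi^k=1$ and that $1$ is not an eigenvalue of $\phi$. A finite group of isometries of $H^2(M;\R)$ preserves some positive $2$-plane $\Pi$. Since $\phi$ fixes no nonzero vector, it acts on $\Pi$ as a rotation by a $k$th root of unity $\zeta\ne1$.

Let $B=S^1\cup_kD^2$. An isotopy from $\phi^k$ to the identity extends the mapping torus of $\phi$ to a $\Diff(M,\partial)$-bundle over $B$. Its bundle $H^+$ is the flat line bundle with holonomy $\zeta$. The Euler class gives an isomorphism
\[
\operatorname{Hom}(\pi_1B,U(1))\xrightarrow{\ \cong\ } H^2(B;\Z)=\Z/k,
\]
so $e(H^+)\neq0$. This contradicts Lemma \ref{lem:froyshov}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The link is a rational homology sphere if and only if $1$ is not an eigenvalue of $\psi_*$ on $H_2(M;\Q)$ \cite{Mi}. In that case Proposition \ref{prop:eigenvalue} applies, because hypersurface singularities are Gorenstein and $\psi$ fixes the unique spin structure of the simply-connected manifold $M$. So $\psi$ has infinite order.

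Otherwise we use the variation $\operatorname{var}(\psi):H_2(M,\partial M)\to H_2(M)$. It is an invariant of the mapping class, and it is an isomorphism \cite{AGV}. For $k\ge1$,
\[
\operatorname{var}(\psi^k)=(1+\psi_*+\dots+\psi_*^{k-1})\operatorname{var}(\psi).
\]
The first factor acts by $k$ on a fixed vector of $\psi_*$. Hence $\operatorname{var}(\psi^k)\ne0$, and $\psi^k\neq1$.
\end{proof}

\end{document}
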